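\documentclass[notitlepage,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\vac{|0\rangle}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\swapnumbers
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{nolabel}[subsection]{}
\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\title{Finite generation for singular supports of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews, van Ekeren and Heluani proved that the ideal of the singular support of the Ising model, in the arc space of its associated scheme, is generated by one element as a differential ideal. We prove finite generation, with explicit minimal generators, for all singlet vertex algebras and all even lattice vertex algebras of rank one. The first singlet algebra is $\mathcal{W}_3$ at central charge $-2$, where this settles the question of Arakawa and Linshaw. We also prove that finite generation is false for general rational $C_2$-cofinite vertex algebras: it fails for the Leech lattice, and for some lattice of each rank at least six. Finally, the Ising model is the only Virasoro minimal model whose ideal needs exactly one generator, and the number needed for $\Vir_{p,p'}$, $3\le p<p'$, tends to infinity with $p'$.
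\end{abstract}

\section{Introduction}

\begin{nolabel}
Let $V$ be a conformal vertex algebra, $\gr_F V$ its associated graded for the Li filtration \cite{li}, and $R_V=\gr^0_FV$ its $C_2$-algebra. Writing $JR$ for the arc algebra of $R$, there is a surjection of Poisson vertex algebras \cite{li,arakawa}
\[
\pi: JR_V\twoheadrightarrow \gr_FV .
\]
It embeds the \emph{singular support} $\Spec\gr_FV$ in the arc space of $\Spec R_V$. We denote by
\[
\mu(V)\in\Z_{\ge0}\cup\{\infty\}
\]
the least number of generators of $\ker\pi$ as a differential ideal. When $\mu(V)=0$ one calls $V$ \emph{classically free}. The Virasoro minimal model $\Vir_{p,p'}$, $p<p'$, is classically free exactly when $p=2$ \cite{eh1}. For recent results on classical freeness of affine vertex algebras see \cite{ad,kanade}.
\end{nolabel}

\begin{nolabel}
Much less is known when $\ker\pi\ne0$. Arakawa and Linshaw \cite{al} found two elements of $\ker\pi$ for the simple $\mathcal W_3$-algebra of central charge $-2$. They expected that these generate the nilradical of $JR_V$ and that $\gr_FV$ is reduced, so that $\mu(V)$ should be finite. The first example with $0<\mu(V)<\infty$ was found by Andrews, van Ekeren and Heluani.
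\begin{thm*}[{\cite[Theorem 2]{aeh}}]
For the Ising model $\Vir_{3,4}$, the differential ideal $\ker\pi$ is generated by $\frac16L_{-5}L_{-2}^2+L_{-4}L_{-3}L_{-2}$.
\end{thm*}
Salazar \cite{salazar} treated the irreducible modules of the Ising model. The condition $\mu(V)<\infty$ is one of the two hypotheses under which the first chiral homology of an elliptic curve is proved to be finite dimensional in \cite{eh2}. The recent paper \cite{six} reports that finite generation holds in every example known to its authors.

One would therefore like to extend the finiteness in this theorem to all rational $C_2$-cofinite vertex algebras. Our first result is that this is impossible. Throughout, lattices are even and positive definite, so that the lattice vertex algebra $V_L$ is simple, rational and $C_2$-cofinite.
\end{nolabel}

\begin{thm}\label{thm:infinite}
If $L$ is the Leech lattice then $\mu(V_L)=\infty$. For every $n\ge6$ there is a lattice $L$ of rank $n$ with $\mu(V_L)=\infty$.
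\end{thm}

\begin{nolabel}
The Leech lattice vertex algebra is holomorphic, and is a finite extension of the tensor product of $48$ Ising models \cite{dmz}. Theorem \ref{thm:infinite} follows from a criterion in terms of Delaunay cells, Proposition \ref{prop:criterion}.

The finiteness does extend to two infinite families. For $p\ge2$ let $\cM(p)$ be the singlet vertex algebra of central charge $1-6(p-1)^2/p$ \cite{adamovic}. The algebra considered by Arakawa and Linshaw is $\cM(2)$. We write $\C\{u_1,\dots,u_r\}$ for the algebra of differential polynomials, and $(\,\cdots)_\partial$ for the differential ideal generated by a set. In $\C\{\ell,w\}$ put
\[
r=2\ell\,\partial w-(2p-1)w\,\partial\ell,\qquad
r_j=(\partial^jw)^2-\bigl(\partial^j\ell^{\,p-1/2}\bigr)^2\quad(0\le j<p).
\]
Each $r_j$ is a polynomial, because $\partial^j\ell^{\,p-1/2}\in\ell^{\,p-j-1/2}\,\C\{\ell\}$.
\end{nolabel}

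\begin{thm}\label{thm:singlet}
Let $V=\cM(p)$. Then $R_V\simeq\C[\ell,w]/(w^2-\ell^{2p-1})$ and
\[
\ker\pi=(r,r_1,\dots,r_{p-1})_\partial,\qquad \mu(V)=p.
\]
Moreover $\ker\pi$ is the nilradical of $JR_V$, and $\gr_FV$ is isomorphic to the differential subalgebra of $\C\{h\}$ generated by $h^2$ and $h^{2p-1}$.
\end{thm}

The case $p=2$ confirms both expectations of \cite{al}. The second family consists of rational vertex algebras.

\begin{thm}\label{thm:rankone}
Let $V=V_{\Z\alpha}$ with $(\alpha,\alpha)=2k$. Then $\mu(V)=2k-2$, and
\[
\gr_FV\simeq\C\{h,e,f\}\big/\bigl(he,\ hf,\ h^{2k}-(2k)!\,ef,\ (\partial^je)^2,\ (\partial^jf)^2\ :\ 0\le j<k\bigr)_\partial .
\]
\end{thm}

For $k=1$ this is the known case of $\widehat{\mathfrak{sl}}_2$ at level one \cite{efeigin,eh1}. Our last result shows that the theorem of \cite{aeh} has no extension, with a bounded number of generators, to any infinite family of minimal models with $p\ge3$.

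\begin{thm}\label{thm:vir}
Let $3\le p<p'$ be coprime.
\begin{enumerate}
\item If $(p,p')\ne(3,4)$ then $\mu(\Vir_{p,p'})\ge2$.
\item For each integer $N$ there are only finitely many such pairs with $\mu(\Vir_{p,p'})\le N$.
\end{enumerate}
\end{thm}

For $p=3$, part a) is remarked in \cite{aeh}. We do not decide whether $\mu(\Vir_{p,p'})$ is finite for any individual pair other than $(3,4)$.

\begin{nolabel}
The proofs of Theorems \ref{thm:infinite}--\ref{thm:rankone} describe dual spaces by symmetric polynomials, a method due to Feigin and Stoyanovsky \cite{fs}.

In Section \ref{sec:infinite} we attach a commutative subalgebra of $V_L$ to a Delaunay cell, and compare it with the reduced arc algebra of a toric variety. Such arc algebras are studied through their duals in \cite{dfmm}. Our toric varieties have several branches along an orbit. They behave like the node $xy=0$, whose radical differential ideal is known not to be finitely generated \cite{ritt,bs}.

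In Section \ref{sec:singlet} we prove Theorem \ref{thm:singlet} by matching two bounds. The upper bound comes from Cramer's rule for a system of differential equations. The lower bound uses Jack polynomials at a negative parameter. Here we borrow the admissible partitions of Feigin, Jimbo, Miwa and Mukhin \cite{fjmm} and the specialization of Sergeev and Veselov \cite{sv}.

Theorem \ref{thm:rankone} is reduced to a Durfee rectangle identity in Section \ref{sec:rankone}. In Section \ref{sec:vir} we prove Theorem \ref{thm:vir} by comparing the growth of $\ker\pi$ with that of its principal differential ideals.
\end{nolabel}

\section{Preliminaries and notation}

\begin{nolabel}
We put $(q)_n=\prod_{i=1}^n(1-q^i)$, allowing $n=\infty$. The subspace $F_mV$ is spanned by the vectors $a^1_{(-n_1-1)}\cdots a^k_{(-n_k-1)}\vac$ with $a^i\in V$, $n_i\ge0$ and $\sum n_i\ge m$. This filtration is finite on each weight space $V_n$, so $V$ and $\gr_FV$ have the same character.

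The \emph{length} of a monomial in $S=\C\{u_1,\dots,u_r\}$ is its number of factors, and its \emph{height} is its total number of derivatives. Let $\fm=(u_1,\dots,u_r)_\partial$. Suppose the $u_i$ have positive weights, and $K$ is a graded differential ideal of $S$ or of a graded quotient of $S$. By the graded Nakayama lemma the least number of differential generators of $K$ is $\dim K/(\fm K+\partial K)$, and such generators may be chosen homogeneous for all gradings present.
\end{nolabel}

\begin{lem}\label{lem:quadratic}
The space $\fm^2/(\fm^3+\partial\fm^2)$ has a basis consisting of the $u_i\partial^nu_j$ with $i<j$, and the $(\partial^nu_i)^2$, where $n\ge0$. If a differential ideal $K\subset\fm^2$ has $N$ generators, its image in this space has dimension at most $N$.
\end{lem}
\begin{proof}
The first assertion is integration by parts. The second holds because $\fm K+\partial K$ maps to zero.
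\end{proof}

\begin{nolabel}\label{no:dual}
For $u\in S$ let $u(z)=e^{z\partial}u$. An element $\varphi$ of the graded dual $S^*$ is determined by the polynomials
\[
F_{i_1,\dots,i_n}(z_1,\dots,z_n)=\varphi\bigl(u_{i_1}(z_1)\cdots u_{i_n}(z_n)\bigr).
\]
This identifies $S^*$ with the space of finitely supported families of polynomials invariant under simultaneous permutation of indices and variables. The transpose of $\partial$ is $\sum_a\partial/\partial z_a$. The functional $\varphi$ annihilates $(u)_\partial$ if and only if it annihilates all products $u(z)u_{i_1}(z_1)\cdots u_{i_n}(z_n)$.
\end{nolabel}

\begin{lem}\label{lem:divisible}
Let $F$ be a polynomial symmetric in $y_1,y_2$. If $\partial_{y_1}^j\partial_{y_2}^jF$ vanishes on $y_1=y_2$ for $0\le j<p$, then $(y_1-y_2)^{2p}$ divides $F$.
\end{lem}
\begin{proof}
If $F\neq0$ then by symmetry $F=(y_1-y_2)^{2j}G$, with $G$ not identically zero on $y_1=y_2$. On this hyperplane $\partial_{y_1}^j\partial_{y_2}^jF=(-1)^j(2j)!\,G$. Hence $j\ge p$.
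\end{proof}

\begin{nolabel}
The vertex algebra $V_L=\operatorname{Sym}\bigl(\bigoplus_{k\ge1}\mathfrak h_{-k}\bigr)\otimes\C[L]$, where $\mathfrak h=L\otimes\C$, is graded by \emph{charge} in $L$. The lowest weight in charge $\gamma$ is $(\gamma,\gamma)/2$, and that weight space is $\C e^\gamma$. For a word $\beta=(\beta_1,\dots,\beta_n)$ in $L$ with sum $\gamma$ one has
\begin{equation}\label{eq:vertex}
Y(e^{\beta_1},z_1)\cdots Y(e^{\beta_n},z_n)\vac=\Delta_\beta(z)\exp\Bigl(\sum_{k\ge1}\sum_a(\beta_a)_{-k}\frac{z_a^k}{k}\Bigr)e^\gamma .
\end{equation}
Here $\Delta_\beta(z)=\prod_{a<b}\varepsilon(\beta_a,\beta_b)(z_a-z_b)^{(\beta_a,\beta_b)}$, and $\varepsilon$ is the usual bimultiplicative sign. The algebra $R_{V_L}$ is finite dimensional \cite{dlm}.
\end{nolabel}

\section{Delaunay cells and infinite generation}\label{sec:infinite}

In this section we prove Theorem \ref{thm:infinite}. By a \emph{Delaunay cell} of $L$ we mean the set of all points of $L$ nearest to some $\xi\in L\otimes\mathbb R$. An \emph{affine relation} among points $v_i$ is a relation $\sum c_iv_i=0$ with $\sum c_i=0$.

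\begin{prop}\label{prop:criterion}
Suppose that $L$ has a Delaunay cell whose points satisfy, up to a scalar, exactly one affine relation. Write it with coprime integer coefficients. If both $d$ and $-d$ occur as coefficients for some $d\ge2$, then $\mu(V_L)=\infty$.
\end{prop}

\begin{nolabel}
By coprimality the cell has a third point, besides the two chosen with coefficients $\pm d$. We translate it to the origin and write the cell as $\{0,\alpha_1,\dots,\alpha_r\}$, with $c_1=d$ and $c_2=-d$. The coefficient of the origin is $-\sum_{i\ge1}c_i$, so $c_1,\dots,c_r$ are still coprime. Thus $\sum_{i\ge1}c_i\alpha_i=0$ generates the group of integral linear relations among the $\alpha_i$. The Delaunay condition reads
\begin{equation}\label{eq:delaunay}
\tfrac12(\gamma,\gamma)\ge(\gamma,\xi)\quad\text{for }\gamma\in L,\quad\text{with equality exactly for }\gamma\in\{0,\alpha_1,\dots,\alpha_r\}.
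\end{equation}
Taking $\gamma=\alpha_i+\alpha_j$ gives $(\alpha_i,\alpha_j)\ge0$, so the fields $Y(e^{\alpha_i},z)$ commute. Hence $u_i\mapsto e^{\alpha_i}$ defines two homomorphisms from $S=\C\{u_1,\dots,u_r\}$, one to $V_L$ and one to the arc algebra $J\C[L]$ of the group algebra. Put
\[
K=\ker(S\to V_L),\qquad K^0=\ker(S\to J\C[L]).
\]
Both ideals are graded by charge and height. Proposition \ref{prop:criterion} is the combination of the next three lemmas.
\end{nolabel}

\begin{lem}
If $\mu(V_L)<\infty$, then $K$ is a finitely generated differential ideal.
\end{lem}
\begin{proof}
Write $V=V_L$, and give the charge $\gamma$ part of $\gr_F^mV_n$ the degree $\delta=n-m-(\gamma,\xi)$. This is an algebra grading preserved by $\partial$. By \eqref{eq:delaunay}, $\delta\ge0$ on $R_V$, and the part of $R_V$ with $\delta=0$ is spanned by $1$ and the $e^{\alpha_i}$. Since $\pi$ is surjective, $\delta\ge0$ on all of $\gr_FV$.

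Choose finitely many homogeneous generators of $R_V$, consisting of the $e^{\alpha_i}$ and of elements with $\delta>0$. Let $\tilde S\supset S$ be the corresponding differential polynomial algebra. As $R_V$ is finitely presented and $\mu(V)<\infty$, the kernel of $\tilde S\to\gr_FV$ has finitely many homogeneous differential generators. The part of $\tilde S$ with $\delta=0$ is $S$, so those generators with $\delta=0$ generate $\ker(S\to\gr_FV)$.

This last ideal is $K$. Indeed an element of $S$ of height $m$ and charge $\gamma$ maps into $F_mV_n$, where $n=m+(\gamma,\xi)$. The charge $\gamma$ part of $F_{m+1}V_n$ vanishes, because all its graded pieces have $\delta<0$.
\end{proof}

\begin{lem}
If $K$ is a finitely generated differential ideal, then so is $K^0$.
\end{lem}
\begin{proof}
Let $S_\gamma\subset S$ be the part of charge $\gamma$. By \ref{no:dual}, $S_\gamma^*$ consists of families $(F_\beta)$ indexed by the words $\beta$ in the letters $\alpha_i$ with sum $\gamma$. There are finitely many such words, since $(\alpha_i,\xi)>0$. We make $S_\gamma^*$ an algebra by componentwise multiplication. It contains $\Delta=(\Delta_\beta)$, which is not a zero divisor and is homogeneous of degree $\frac12(\gamma,\gamma)-(\gamma,\xi)$. Let $\cO_\gamma\subset S^*_\gamma$ be the unital subalgebra generated by the families
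\[
p_k(\lambda)=\Bigl(\sum_a(\lambda,\beta_a)z_a^k\Bigr)_\beta,\qquad k\ge1,\quad\lambda\in\mathfrak h .
\]
We may identify $J\C[L]$ with $\operatorname{Sym}\bigl(\bigoplus_k\mathfrak h_{-k}\bigr)\otimes\C[L]$ in such a way that $e^{\beta_1}(z_1)\cdots e^{\beta_n}(z_n)$ is the right hand side of \eqref{eq:vertex} without the factor $\Delta_\beta$. Therefore the annihilators of our two ideals in $S_\gamma^*$ are
\begin{equation}\label{eq:perp}
(K^0_\gamma)^\perp=\cO_\gamma,\qquad K_\gamma^\perp=\Delta\cO_\gamma .
\end{equation}

Let $S^*_\gamma$ act on $S_\gamma$ by $\langle G,F\cdot v\rangle=\langle FG,v\rangle$. This action does not raise the height. Let $v_1,\dots,v_N$ be homogeneous generators of $K$, of charges $\gamma_1,\dots,\gamma_N$. The space $U=\sum_j(\Delta\cO_{\gamma_j})\cdot v_j$ is graded and finite dimensional, and it lies in $K^0$ by \eqref{eq:perp}. We show that $K^0=(U)_\partial$.

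The operator $T=\sum_a\partial/\partial z_a$ kills $\Delta$ and preserves $\cO_\gamma$, and $F\cdot\partial v=\partial(F\cdot v)+(TF)\cdot v$. By induction on $n$,
\begin{equation}\label{eq:inU}
(\Delta\cO_{\gamma_j})\cdot\partial^nv_j\subset(U)_\partial .
\end{equation}
Now let $G\in S_\gamma^*$ annihilate $(U)_\partial$. Take $v=\partial^nv_j$ and a word $\eta=(\alpha_{i_1},\dots,\alpha_{i_m})$ with sum $\gamma-\gamma_j$, and put $u_\eta(w)=\prod_bu_{i_b}(w_b)$. For every word $\beta$ with sum $\gamma_j$ we have
\[
\Delta_{\beta\eta}(z,w)=\Delta_\beta(z)\,\Delta_\eta(w)\,\varepsilon(\gamma_j,\gamma-\gamma_j)\prod_b(-w_b)^{(\gamma_j,\eta_b)}\exp\Bigl(-\sum_{k\ge1}\frac{p_k(\eta_b)_\beta}{k\,w_b^k}\Bigr).
\]
Hence the family $(\Delta_{\beta\eta})_\beta$ is a polynomial $\sum_\nu F_\nu w^\nu$ with all $F_\nu\in\Delta\cO_{\gamma_j}$. By \eqref{eq:inU},
\[
\langle\Delta G,\ v\,u_\eta(w)\rangle=\sum_\nu w^\nu\,\langle G,\ (F_\nu\cdot v)\,u_\eta(w)\rangle=0 .
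\]
So $\Delta G$ annihilates $K_\gamma$. By \eqref{eq:perp} we get $G\in\cO_\gamma$, and $G$ annihilates $K^0_\gamma$. Thus $K^0\subset(U)_\partial$.
\end{proof}

\begin{lem}
The differential ideal $K^0$ is not finitely generated.
\end{lem}
\begin{proof}
Let $\sigma:S\to\C\{u_1,u_2\}$ be the differential surjection fixing $u_1,u_2$ and sending the other $u_i$ to $1$. It suffices to show that $\sigma(K^0)$ is not finitely generated.

Let $\Lambda=\sum\Z\alpha_i$ and $\zeta^d=1$. The assignment $e^{\alpha_1}\mapsto\zeta u$, $e^{\alpha_2}\mapsto u$, $e^{\alpha_i}\mapsto1$ for $i\ge3$ respects the relation $\sum c_i\alpha_i=0$. It therefore defines a differential homomorphism from $J\C[\Lambda]\subset J\C[L]$ to $\C\{u\}[u^{-1}]$. So every element of $\sigma(K^0)$ vanishes at $(u_1,u_2)=(\zeta u,u)$. There are at least two choices of $\zeta$, which forces constant and linear terms to vanish. That is, $\sigma(K^0)\subset\fm^2$.

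In $J\C[L]$ we have $u_1=\rho u_2$, where $\rho=e^{\alpha_1-\alpha_2}$ has logarithmic derivative
\[
\tau=-\frac1d\sum_{i\ge3}c_i\frac{\partial u_i}{u_i}.
\]
Thus $\partial^nu_1=\rho\,(\partial+\tau)^nu_2$, and so $u_2\,\partial^nu_1-u_1(\partial+\tau)^nu_2=0$. Multiplying by a power of $u_3\cdots u_r$ gives an element of $K^0$, whose image under $\sigma$ is $u_2\partial^nu_1-u_1\partial^nu_2$. For odd $n$ this is congruent to $-2u_1\partial^nu_2$ modulo total derivatives. Lemma \ref{lem:quadratic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
The Leech lattice has a deep hole $\xi$ of type $D_{12}^2$ \cite{cps}. This means that there are exactly $26$ nearest lattice points $v_i$, and that the Gram matrix of the $v_i-\xi$ is the direct sum of two affine Cartan matrices of type $D_{12}$. The kernel of each summand is spanned by its vector of marks, which has four entries $1$ and nine entries $2$. The affine relations among the $v_i$ are thus the multiples of the difference of these two vectors. Proposition \ref{prop:criterion} applies with $d=2$.

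For rank six, let $M=\Z^8/\Z(2,1,1,1,-2,-1,-1,-1)$, with coordinates $(b,a_1,a_2,a_3,b',a_1',a_2',a_3')$ on $\Z^8$. Let $M_t\subset M$ be the subset with coordinate sum $t$. Let $\lambda$ run over the following sixteen linear forms on $M$:
\[
a_i+a_j'\ \ (\text{all }i,j),\qquad b+b',\qquad b+a_i'+a_j',\quad b'+a_i+a_j\ \ (i<j).
\]
The function $Q=\sum_\lambda\lambda(\lambda-1)$ is nonnegative on $M_1$, and it vanishes where every $\lambda$ is $0$ or $1$. The eight standard basis vectors are zeros, and we claim there are no others.

At a zero, the first nine forms force one of the triples $(a_i)$, $(a'_j)$ to be constant. By symmetry, and changing the representative, we may assume that all $a_j'=0$. Then the $a_i$, $b$ and $b+b'=1-\sum a_i$ lie in $\{0,1\}$. If all $a_i=0$ we have a basis vector. Otherwise exactly one $a_i$ is $1$. Then $b'$ and $b'+1$ both lie in $\{0,1\}$, so $b'=b=0$. This proves the claim.

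Give $L=M_0\simeq\Z^6$ the even form $(\gamma,\gamma)=2\sum_\lambda\lambda(\gamma)^2$. It is positive definite, since translation by a vector killed by every $\lambda$ preserves the finite zero set of $Q$. Identify $M_1$ with $L$ by taking one of the zeros as origin. Then $Q(\gamma)=\frac12(\gamma,\gamma)-(\gamma,\xi)$ for some $\xi$. So the eight zeros form a Delaunay cell, and its only affine relation is $(2,1,1,1,-2,-1,-1,-1)$. It remains a Delaunay cell in any orthogonal sum $L\oplus L'$. Proposition \ref{prop:criterion} applies again.
\end{proof}

\section{The singlet algebras}\label{sec:singlet}

In this section we prove Theorem \ref{thm:singlet}. Put $d=2p-1$ and $\kappa=d/2$, and give $h,\ell,w$ the weights $1,2,d$. Let
\[
A=\C\{\ell,w\}/(r,r_0,\dots,r_{p-1})_\partial,
\]
and let $B\subset\C\{h\}$ be the differential subalgebra generated by $h^2$ and $h^d$. The substitution $\ell=h^2$, $w=h^d$ gives a surjection $A\to B$, so $B^*\subset A^*$. We show that both spaces have the same leading terms.

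\begin{nolabel}
A functional $\varphi$ on $\C\{\ell,w\}$ has components
\[
F_{a,b}=\varphi\bigl(\ell(x_1)\cdots\ell(x_b)\,w(y_1)\cdots w(y_a)\bigr).
\]
Both $A$ and $B$ are graded by weight and by $m=da+2b$. Let $\varphi\ne0$ be homogeneous for both gradings, and take the least $a$ with $F_{a,b}\ne0$. Let $x^ky^n$ be the leading monomial of $F_{a,b}$ in the lexicographic order with $x_1>\dots>x_b>y_1>\dots>y_a$. We call $(a,b,k,n)$ the \emph{leading term} of $\varphi$. The sequences $k$ and $n$ are nonincreasing, and the weight of $\varphi$ is $m+|k|+|n|$. The dimension of a space of such functionals is its number of distinct leading terms.

We call $(a,b,k,n)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
n_j-n_{j+1}\ge2p\quad(1\le j<a),\qquad k_i\ge\#\{j:n_j>0\}\quad(1\le i\le b).
\end{equation}
For fixed $a\ge1$, separating $n_a=0$ from $n_a>0$, the generating function of admissible terms by weight is
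\[
q^{da+pa(a-1)}\left(\frac1{(q)_{a-1}}\frac{(q)_a}{(q)_\infty}+\frac{q^a}{(q)_a}\frac{(q)_{a+1}}{(q)_\infty}\right).
\]
For $a=0$ it is $(1-q)/(q)_\infty$. The total is
\begin{equation}\label{eq:singletchar}
\chi(q)=\frac1{(q)_\infty}\sum_{a\ge0}q^{pa^2+(p-1)a}\,(1-q^{2a+1}).
\end{equation}
\end{nolabel}

\begin{prop}\label{prop:upper}
Every leading term of $A^*$ is admissible.
\end{prop}
\begin{proof}
Let $\varphi\in A^*$ have leading term $(a,b,k,n)$, and put $F=F_{a,b}$. If $a\ge2$, the relations $r_j$ express the restriction of $\partial^j_{y_1}\partial^j_{y_2}F$ to $y_1=y_2$ in terms of $F_{a-2,b+d}=0$. By Lemma \ref{lem:divisible}, $F$ is $\prod_{i<j}(y_i-y_j)^{2p}$ times a polynomial symmetric in $y$. This gives the first condition in \eqref{eq:admissible}.

Suppose the second fails. Then $b\ge1$, and $c=k_b$ satisfies $c<a$ and $n_{c+1}>0$. Write the coefficient of $x_1^{k_1}\cdots x_{b-1}^{k_{b-1}}$ in $F$ as $\sum_{i=0}^cf_i(y)x_b^i$. The leading monomial of $f_c$ is $y^n$, and we normalize its coefficient to $1$. The relation $r$ says that $(\partial_{y_j}-\kappa\partial_{x_b})F$ vanishes on $x_b=y_j$. Hence
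\[
\sum_{i=0}^cD_{ji}f_i=0\quad(1\le j\le c+1),\qquad D_{ji}=y_j^i\,(y_j\partial_{y_j}-\kappa i).
\]
Entries in different rows of the square matrix $D$ commute. So $\det D$ is well defined and alternating in the columns. Applying the cofactors of the last column to the equations and summing, we obtain $(\det D)f_c=0$.

The operator $D_{ji}$ sends $y^\nu$ to $(\nu_j-\kappa i)\,y_j^i\,y^\nu$. The largest monomial that can occur in $(\det D)f_c$ is therefore $y^n\prod_{j=1}^{c+1}y_j^{c+1-j}$, and its coefficient is
\[
\pm\prod_{j=1}^{c+1}\bigl(n_j-\kappa(c+1-j)\bigr).
\]
Every factor is positive, because $n_j\ge n_{c+1}+2p(c+1-j)$. This is a contradiction.
\end{proof}

\begin{nolabel}\label{no:jack}
Let $P_\lambda(t_1,\dots,t_c)$ be the monic Jack polynomial with generic parameter $\theta$, where $\lambda$ has at most $c$ parts. Its leading monomial is $t^\lambda$. We use the following facts from \cite[Chapter VI]{macdonald}, where the parameter is $\alpha=1/\theta$.
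\begin{enumerate}
\item The $P_\lambda$ form an eigenbasis of the Sekiguchi operator, with eigenvalues $\prod_i\bigl(X+\lambda_i+\theta(c-i)\bigr)$. The matrix of this operator in the basis of monomial symmetric polynomials is polynomial in $X$ and $\theta$.
\item The product of $P_\nu$ and an elementary symmetric polynomial is a combination of $P_\lambda$ with $0\le\lambda_i-\nu_i\le1$ for all $i$. Also $t_1\cdots t_c\,P_\nu=P_{\nu+(1^c)}$.
\item One has $\prod_{i,j}(1-t_iy_j)^{-\theta}=\sum_\nu b_\nu P_\nu(y)P_\nu(t)$, where $P_\nu$ is zero if $\nu$ has more parts than there are variables, and
\[
b_\nu=\prod_{\square\in\nu}\frac{\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)+\theta}{\mathrm{arm}(\square)+\theta\,\mathrm{leg}(\square)+1}.
\]
\end{enumerate}
For a series $g(t)=1+\sum_{i\ge1}g_it^i$ with indeterminate coefficients, define $Q_\lambda\in\mathbb Q(\theta)[g_1,g_2,\dots]$ by
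\begin{equation}\label{eq:Q}
g(t_1)\cdots g(t_c)=\sum_\lambda Q_\lambda\,P_\lambda(t_1,\dots,t_c).
\end{equation}
\end{nolabel}

\begin{lem}\label{lem:regular}
Suppose $\lambda_i-\lambda_{i+1}\ge2p$ for $1\le i<c$. Then at $\theta=-\kappa$ the polynomial $Q_\lambda$ has no pole, and $b_\lambda$ has neither a zero nor a pole.
\end{lem}
\begin{proof}
The sequence $\lambda_i-\kappa(c-i)$ drops by at least $2p-\kappa=\kappa+1$ at each step. For any partition $\nu$, the sequence $\nu_i-\kappa(c-i)$ rises by at most $\kappa$ at each step. So the second sequence is a rearrangement of the first only if $\nu=\lambda$. For a suitable $X$, the eigenvalue of $P_\lambda$ at $\theta=-\kappa$ thus differs from all others in its degree. By Lagrange interpolation the spectral projector onto $P_\lambda$ has no pole at $\theta=-\kappa$. Applying it to the degree $|\lambda|$ part of the left hand side of \eqref{eq:Q}, and taking the coefficient of $t^\lambda$, gives $Q_\lambda$.

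A box of $\lambda$ with leg $l$ has arm at least $2pl$. At $\theta=-\kappa$ the denominators in $b_\lambda$ are therefore positive, and so are the numerators with $l\ge1$. The numerators with $l=0$ are nonzero because $\kappa\notin\Z$.
\end{proof}

\begin{prop}\label{prop:lower}
Every admissible term is a leading term of $B^*$.
\end{prop}
\begin{proof}
Fix an admissible $(a,b,k,n)$ and put $m=da+2b$. A symmetric polynomial in $z_1,\dots,z_m$ is a functional on $\C\{h\}$, hence on $B$. Its component $F_{a',b'}$, for $da'+2b'=m$, is obtained by substituting each $x_i$ twice and each $y_j$ exactly $d$ times. We define symmetric polynomials $g_i$ by $g(t)=\prod_i(1-z_it)^{1/2}$. The $(a',b')$ component of $g(t)$ is the value at $\theta=-\kappa$ of
\begin{equation}\label{eq:g}
\prod_{i=1}^{b'}(1-x_it)\prod_{j=1}^{a'}(1-y_jt)^{-\theta}.
\end{equation}

Let $c=\#\{j:n_j>0\}$, so that $c\ge a-1$. Put $\nu=(n_1,\dots,n_c)$ and $\lambda=\nu+(b^c)$. By Lemma \ref{lem:regular}, $Q_\lambda$ at $\theta=-\kappa$ defines an element of $B^*$. We may compute its components by substituting \eqref{eq:g} in \eqref{eq:Q} for generic $\theta$, and then specializing.

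By \ref{no:jack} b) and c), the $(a',b')$ component vanishes if $\lambda_{a'+1}>b'$. The components with $a'<a$ have $(a',b')=(a-2j,\,b+dj)$ with $j\ge1$. They all vanish, since
\[
\lambda_{a-2j+1}\ge b+2p(2j-1)>b+dj .
\]
The $(a,b)$ component has degree at most $c$ in each $x_i$. By \ref{no:jack} b) and c) again, its coefficient of $(x_1\cdots x_b)^c$ is $(-1)^{bc}\,b_\nu P_\nu(y)$. By Lemma \ref{lem:regular} its leading monomial at $\theta=-\kappa$ is $(x_1\cdots x_b)^cy^n$.

For $i\le b$ the $(a,b)$ component of $g_i$ has leading monomial $x_1\cdots x_i$. Setting $k_{b+1}=c$, the product $Q_\lambda\prod_{i=1}^bg_i^{k_i-k_{i+1}}$ therefore has leading term $(a,b,k,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singlet}]
By Propositions \ref{prop:upper} and \ref{prop:lower}, $A\to B$ is an isomorphism, and both algebras have character \eqref{eq:singletchar}.

We use the following facts about $V=\cM(p)$ from \cite{adamovic,am}. It is a graded subalgebra of the rank one Heisenberg vertex algebra $H$, and its character is \eqref{eq:singletchar}. It contains vectors of weights $2$ and $d$ whose images in $R_H=\C[h]$ are $h^2$ and $h^d$. It follows that the image of $\gr_FV\to\gr_FH=\C\{h\}$ contains $B$. Since $\gr_FV$ and $B$ have the same character, $\gr_FV\simeq B\simeq A$. In height zero we get $R_V=\C[\ell,w]/(r_0)$, and so $\ker\pi=(r,r_1,\dots,r_{p-1})_\partial$.

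By Lemma \ref{lem:quadratic} the ideal $(r,r_0,\dots,r_{p-1})_\partial$ needs $p+1$ generators, whence $\mu(V)=p$. Since $B$ is a domain, $\ker\pi$ contains the nilradical. Conversely, every solution of $w(t)^2=\ell(t)^d$ in power series over a field has the form $\ell=h^2$, $w=h^d$: take $h=w/\ell^{p-1}$, or $h=0$ if $\ell=0$. So $\ker\pi$ lies in every prime ideal of $JR_V$.
\end{proof}

\section{Lattices of rank one}\label{sec:rankone}

In this section we prove Theorem \ref{thm:rankone}. We need two known formulas.

\begin{nolabel}
Let $h$ have weight $1$, and let $t$ count length. The Hilbert series of $\C\{h\}/(h^{2k})_\partial$ is the Andrews-Gordon sum \cite{fs,bms}
\begin{equation}\label{eq:AG}
\sum_{N_1\ge\dots\ge N_{2k}=0}\frac{t^{\sum N_i}\,q^{\sum N_i^2}}{\prod_{i<2k}(q)_{N_i-N_{i+1}}}.
\end{equation}
For $n\ge0$ and $0\le M\le\infty$ the Durfee rectangle identity reads
\[
\frac1{(q)_M(q)_{M+n}}=\sum_{j=0}^M\frac{q^{j(j+n)}}{(q)_{M-j}(q)_j(q)_{j+n}}.
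\]
Iterating it, starting from $M=\infty$, gives
\begin{equation}\label{eq:durfee}
\frac1{(q)_\infty}=\sum_{M_1\ge\dots\ge M_{2k}\ge0}\frac{q^{\sum M_i(M_i+n)}}{(q)_{M_{2k}}(q)_{M_{2k}+n}\prod_{i<2k}(q)_{M_i-M_{i+1}}}.
\end{equation}
\end{nolabel}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
We take $\varepsilon=1$. The vectors $h=\alpha_{-1}\vac$, $e=e^\alpha$ and $f=e^{-\alpha}$, of weights $1,k,k$, strongly generate $V$. We have $h_{(-1)}e=\partial e$, $h_{(-1)}f=-\partial f$, and $(2k)!\,e_{(-1)}f\equiv\alpha_{-1}^{2k}\vac$ modulo $F_1V$. There is no nonzero vector of charge $\pm2\alpha$ and weight below $4k$. So all the stated relations hold, and the algebra $A$ that they define surjects onto $\gr_FV$.

Taking leading forms for the degree in $h$, we see that the character of $A$ is bounded by that of the algebra $A'$ in which the third relation is replaced by $h^{2k}$. A component of a functional on $A'$ is a polynomial in $x_1,\dots,x_m$, $y_1,\dots,y_a$ and $z_1,\dots,z_b$, corresponding to $h$, $e$ and $f$. By \ref{no:dual} and Lemma \ref{lem:divisible} it has the form
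\[
G\cdot\prod_{i<j}(y_i-y_j)^{2k}\prod_{i<j}(z_i-z_j)^{2k}\prod_{i,j}(x_i-y_j)\prod_{i,j}(x_i-z_j),
\]
where $G$ is symmetric in each group of variables and vanishes when $2k$ of the $x_i$ coincide. By \eqref{eq:AG} the character of $A'$ is at most
\[
\sum_{a,b\ge0}\ \sum_{N_1\ge\dots\ge N_{2k}=0}\frac{q^{k(a^2+b^2)+(a+b)\sum N_i+\sum N_i^2}}{(q)_a(q)_b\prod_{i<2k}(q)_{N_i-N_{i+1}}}.
\]
Put $n=|a-b|$ and $M_i=N_i+\min(a,b)$. The exponent becomes $kn^2+\sum M_i(M_i+n)$. By \eqref{eq:durfee} the sum equals $\sum_{n\in\Z}q^{kn^2}/(q)_\infty$, which is the character of $V$. Hence $A\simeq\gr_FV$.

The five relations of height zero present $R_V$, so the other $2k-2$ generate $\ker\pi$. By Lemma \ref{lem:quadratic} the whole ideal of relations needs $2k+3$ generators. Thus $\mu(V)=2k-2$.
\end{proof}

\section{The Virasoro minimal models}\label{sec:vir}

In this section we prove Theorem \ref{thm:vir}. Let $3\le p<p'$ be coprime, and put $s=(p-1)(p'-1)/2$.

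\begin{nolabel}
We recall the following from \cite[Section 2]{aeh}. Let $S=\C[L_{-2},L_{-3},\dots]$, with $\partial L_{-n}=(n-1)L_{-n-1}$. Then $\gr_F\Vir_{p,p'}=S/I$, where $I$ is the associated graded, for the PBW filtration, of the maximal ideal of the universal Virasoro vertex algebra. It is graded by weight and by length, and $\ker\pi=I/(a)_\partial$ with $a=L_{-2}^s$. The Feigin-Fuchs character formula gives
\begin{equation}\label{eq:HI}
\sum_k\dim I_{2s+k}\,q^k=\frac{1-q^{2p-1}-q^{2p'-1}+O(q^{2p+2p'})}{(q)_\infty}.
\end{equation}
For $n\ge1$ the operator $L_n$ preserves the PBW filtration and the maximal ideal. It induces a derivation of $S$ preserving $I$, which sends $L_{-k}$ to $(n+k)L_{n-k}$ if $k-n\ge2$, and to zero otherwise.
\end{nolabel}

\begin{lem}\label{lem:length}
The ideal $I$ has no nonzero element of length less than $s$.
\end{lem}
\begin{proof}
Let $u\in I$ be nonzero, of length $m$, and of least weight for this length. It is killed by all $L_n$ with $n\ge1$. Let $k$ be maximal such that $L_{-k}$ occurs in $u$. If $k\ge3$ then $L_{k-2}u=(2k-2)L_{-2}\,\partial u/\partial L_{-k}\ne0$. So $u$ is a scalar multiple of $L_{-2}^m$, and $m\ge s$ by \eqref{eq:HI}.
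\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vir} a)]
By \eqref{eq:HI}, $I$ agrees with $(a)_\partial$ in weights below $2s+3$. In weight $2s+3$ it has dimension $3$, while $(a)_\partial$ is spanned by $\partial^3a$ and $L_{-3}a$. If $\mu\le1$, then $I=(a,b)_\partial$ for some bihomogeneous $b$ of weight $2s+3$. The only monomial of this weight and of length greater than $s$ is $L_{-3}a$, so $b$ has length $s$ by Lemma \ref{lem:length}.

The operators $\partial,L_0,L_1$ span a copy of $\mathfrak{sl}_2$. It acts semisimply on the augmentation ideal of $S$, since all weights there are positive integers. Hence $I/\partial I$ embeds in $S/\partial S$. The part of $S/\partial S$ of length $m$ and weight $2m+n$ has dimension $\nu(m,n)$, the number of partitions of $n$ into parts from $\{2,\dots,m\}$.

In weight $2s+k$ with $k>3$, the space $I/\partial I$ is zero in length $s$. In length $s+1$ it is spanned by elements $L_{-i}a$ and $L_{-j}b$, at most one of each kind. Therefore
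\[
\dim(I/\partial I)_{2s+k}\le\min\{2,\nu(s+1,k-2)\}+\sum_{j\ge2}\nu(s+j,k-2j).
\]
The left hand side is the coefficient of $q^k$ in $(1-q)$ times \eqref{eq:HI}. The inequality fails in each case:
\[
\begin{array}{l|c|c|c}
 & k&\text{left side}&\text{right side}\\\hline
p\ge4&5&2&1\\
p=3,\ p'\ge7&9&8-2=6&2+2+1=5\\
(p,p')=(3,5)&11&14-4-1=9&2+3+2+1=8
\end{array}
\]
This proves that $\mu\ge2$.
\end{proof}

\begin{lem}\label{lem:growth}
\begin{enumerate}
\item For $k\le2p'-2$, the dimension of $(\ker\pi)_{2s+k}$ is at least the coefficient of $q^k$ in $(q^3-q^5)/(q)_\infty$.
\item If $g\in\ker\pi$ has weight $2s+n$, the character of $(g)_\partial\subset JR_V$ is bounded coefficientwise by
\[
q^{2s+n}(1-q^{2n})(1-q^{6n})/(q)_\infty .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The ring of differential operators $S[\partial]$ is a domain with character $1/(q)_\infty$. The operator $L_{-2}\partial-sL_{-3}$, of weight $3$, kills $a$. So the character of $(a)_\partial=S[\partial]a$ is at most $q^{2s}(1-q^3)/(q)_\infty$. Part a) follows from \eqref{eq:HI}, since $2p-1\ge5$ and the partition function is nondecreasing.

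For b), lift $g$ to $I_{2s+n}$ and put $j=\min(n,s)$. By Lemma \ref{lem:length} each monomial of the lift has at least $s$ factors, and so at most $n$ of them differ from $L_{-2}$. Thus the lift is divisible by $L_{-2}^{s-j}$.

Next, $L_{-2}^{s-i}L_{-3}^{2i}\in(a)_\partial$ for $0\le i\le s$. This classical fact follows by induction on $i$, by differentiating and multiplying by $L_{-3}$. Hence $g$ is killed by $L_{-2}^n$ and by $L_{-3}^{2n}$, and $Sg$ is a quotient of $S/(L_{-2}^n,L_{-3}^{2n})$. The bound follows because $(g)_\partial=\sum_i\partial^i(Sg)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vir} b)]
Fix $N$. For $K\ge0$ consider the series
\[
\frac1{(q)_\infty}\Bigl(q^3-q^5-N\sum_{n=1}^Kq^n(1-q^{2n})(1-q^{6n})\Bigr).
\]
At $q=1$ the term $q^3-q^5$ has a simple zero, while each summand has a double zero. So the series is positive for real $q<1$ close to $1$, and it has a positive coefficient, say that of $q^{f(K)}$. The number $f(K)$ does not depend on $(p,p')$.

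Suppose that $\ker\pi$ has at most $N$ homogeneous generators and that $2p'-2\ge f(K)$. By Lemma \ref{lem:growth}, those of weight at most $2s+K$ do not generate $\ker\pi$ in weight $2s+f(K)$. Some generator therefore has weight $2s+n$ with $K<n\le f(K)$.

Put $K_0=0$ and $K_{i+1}=\max\{K_i,f(K_i)\}$. If $2p'-2\ge K_{N+1}$, we obtain a generator for each of the $N+1$ disjoint intervals $(K_i,K_{i+1}]$, $0\le i\le N$, which is absurd. So $\mu(\Vir_{p,p'})\le N$ implies $2p'-2<K_{N+1}$.
\end{proof}

\section{Conclusion}

The singular supports of the singlet algebras and of the rank one lattice vertex algebras are cut out by finitely many explicit differential equations, as that of the Ising model is. Rationality and $C_2$-cofiniteness do not imply such a statement, even for holomorphic vertex algebras. In particular the finiteness criterion for chiral homology in \cite{eh2} does not cover all lattice vertex algebras.

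Two questions remain open. The first is whether $\mu(V_L)$ can be infinite in ranks two to five. The second is whether $\mu(\Vir_{p,p'})$, which we have shown to be unbounded, is finite for any minimal model with $p\ge3$ other than the Ising model.

\end{document}
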